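\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathbb C}
\newcommand{\bp}{\mathbf p}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{The optimal decay of non-topological vortices\\
in the periodic Chern-Simons Higgs model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sharpening the two-vortex theorem of Ding-Jost-Li-Wang, we show that for any
$N$ vortices on a flat torus and any small coupling $k$, the self-dual
Chern-Simons Higgs equations have a solution with $\max|\phi|^2\le Ck$, and with
$\max|\phi|^2\le Ck^2$ if $N$ is odd. The constants do not depend on the
positions of the vortices, and the exponent is optimal for every $N$. We also
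obtain existence and decay estimates on other closed surfaces.
\end{abstract}

\section{Introduction}

The self-dual model of Hong-Kim-Pac [HKP] and Jackiw-Weinberg [JW] has two
vacua: the Higgs field $\phi$ may have modulus one, or it may vanish. On a flat
torus, one expects vortex solutions near each of them when the coupling $k$ is
small. Caffarelli-Yang [CY] constructed the solutions that approach the first
vacuum. Tarantello [T] found a second solution and proved that, for one vortex,
its Higgs field tends to $0$ uniformly. Ding-Jost-Li-Wang [DJLW] obtained
solutions with two vortices and $|\phi|\to0$ almost everywhere.
Nolasco-Tarantello [NT] made this convergence uniform, and the almost everywhere
statement was extended to any number $N$ of vortices in [DJLPW].

Later work describes how such solutions concentrate. Choe [C1] and Choe-Kim [CK]
carried out the blow-up analysis, and Choe [C2] used such estimates to find
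further non-topological solutions. Concentrating families with
$\max|\phi|\to0$, whose size is known precisely, were constructed by Lin-Yan
[LY1] and by del Pino-Esposito-Figueroa-Musso [DEFM]; see also [LY2]. These
constructions require criticality, sign and nondegeneracy conditions on the
vortex configuration. Recently Lee-Zhang [LZ] showed that several bubbles can
cluster at one vortex, so blow-up need not be simple.

Here we determine how fast the second vacuum can be approached when no condition
is imposed on the vortices. The new results are the rate for even $N$, its
uniformity when vortices move and collide, and the matching lower bound. We do
not claim novelty for the use of degree theory. Nor do we claim it for odd $N$
with fixed vortices, where the result follows from known compactness arguments
and the degree formula of Chen-Lin [CL1].

\section{Geometrical description of the model}

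Let $\Sigma$ be a closed connected oriented surface with a smooth metric of
Gauss curvature $K$. Rescaling the metric only multiplies $k$ by a constant, so
we take the area to be $1$. Let $\bp=(p_1,\dots,p_N)\in\Sigma^N$, $N\ge1$, and
let $n_q\ge0$ be the number of times that a point $q$ occurs in $\bp$. The
unknowns are a unitary connection $A$ on a Hermitian line bundle of degree $N$
and a section $\phi$ with zeros $p_1,\dots,p_N$. In an oriented orthonormal
frame the self-dual equations read
\begin{equation}\label{sd}
D_1\phi+iD_2\phi=0,\qquad k^2F_{12}=2|\phi|^2(1-|\phi|^2).
\end{equation}
Put $\ep=k^2/2$ and $|\phi|^2=\ep e^{2u}$. By the usual reduction ([CY],
[DJLW]), solving (\ref{sd}) amounts to solving
\begin{equation}\label{cs}
\Delta u+e^{2u}(1-\ep e^{2u})=2\pi\sum_{j=1}^N\delta_{p_j}.
\end{equation}
Integration shows that every solution satisfies
\begin{equation}\label{triv}
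\max|\phi|^2\ge\pi Nk^2 .
\end{equation}

For $\ep=0$, (\ref{cs}) is a singular Liouville equation. A bubble of that
equation carries a flux in $4\pi\mathbb Z$, while the total flux is $2\pi N$.
Thus every even $N$ is a borderline case, like the case $N=2$ of [DJLW]. The
limit equation may then have no solution at all, and the size of $\phi$ is
decided by the small term $\ep e^{4u}$. Our results are the following.

\begin{theorem}\label{T1}
Let $\Sigma$ be a flat torus and $N\ge1$.

{\rm(i)} There are $k_0,C>0$, depending only on $\Sigma$ and $N$, such that for
all $0<k<k_0$ and all $\bp\in\Sigma^N$ the equations (\ref{sd}) have a solution
with
\[
\max|\phi|^2\le Ck\quad(N\text{ even}),\qquad
\max|\phi|^2\le Ck^2\quad(N\text{ odd}).
\]

{\rm(ii)} If $N$ is even, $\Sigma$ is rectangular and $p_1=\dots=p_N$, there is
$c>0$ such that every solution of (\ref{sd}) satisfies $\max|\phi|^2\ge ck$.
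\end{theorem}

\begin{theorem}\label{T2}
Fix any $\Sigma$ and $\bp$. Let $\gamma=2$ if $N$ is odd or $K<0$. Otherwise let
$\gamma=1$ if $K\le0$, and $\gamma=2/(4N+1)$ in the remaining case.

{\rm(i)} There are $h_0,C>0$ such that every solution of (\ref{sd}) with
$\max|\phi|^2\le h_0$ satisfies $\max|\phi|^2\le Ck^\gamma$.

{\rm(ii)} Such a solution exists for all small $k$ if $\Sigma$ has positive
genus, or if $\Sigma$ has genus $0$ and $2\max n_q\le N+2$.

{\rm(iii)} On the round sphere, if all vortices lie at two antipodal points and
$2\max n_q>N+2$, every solution has $\max|\phi|^2>1/2$.
\end{theorem}

By (\ref{triv}) and part (ii), the exponent in Theorem \ref{T1}(i) cannot be
improved for any $N$. Together with the solution of [CY], the case $N=2$
contains the theorem of [DJLW]. For $N\ge3$ our solutions differ from the
mountain pass solutions of [C1], which concentrate their whole flux at one point
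that is not a vortex. Although uniform decay is sometimes quoted for the latter
(see the introduction of [DEFM]), Lemma \ref{conc} below excludes it. In Theorem
\ref{T2} the constants depend on $\bp$, and we do not claim that the exponent
$2/(4N+1)$ is optimal.

The proof regards (\ref{cs}) as a perturbation of the classical zero curvature
form of Liouville's equation. This gives an exact formula for the flux in a
rectangle, which needs no expansion of the solution and so applies to clusters
of bubbles. We also use Bol's inequality as in [Su], [Sh], and the link between
the limit equation and second order linear ODEs developed in [ChLW], [CL2]. The
period product at the end of the proof plays the role of the quantity $D$ in
[CLW], [LY1], [DEFM].

\section{Proof of the theorems}

We need four known results.

\smallskip
(A) (Bol's inequality; [B], [Su].) If $U$ is smooth on a closed disc $D$,
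$\Delta U\ge-e^{2U}$ and $A=\int_De^{2U}$, then
$(\int_{\partial D}e^U)^2\ge A(4\pi-A)$.

(B) ([CL1].) Let $8\pi m<\varrho<8\pi(m+1)$ with an integer $m\ge0$. The
Leray-Schauder degree of
$\Delta v+\varrho(e^v/\int e^v-1)=4\pi\sum_j(\delta_{p_j}-1)$, $\int v=0$, is
the coefficient of $x^m$ in $(1-x)^{\chi(\Sigma)-1}\prod_q(1+x+\dots+x^{n_q})$.

(C) ([CL2], Theorem 1.1.) On a rectangular torus, $\Delta v+e^v=8\pi m\delta_0$
has no solution for any integer $m\ge1$.

(D) (Ince [I]; see also [CL2], Section 3.) Let the lattice of $\wp$ have
generators $\tau_1\in\mathbb R$, $\tau_2\in i\mathbb R$, and let $m\ge1$ be an
integer. Suppose $Y''=(m(m+1)\wp+E)Y$ has a solution $Y\ne0$ with
$Y(z+\tau_j)=\epsilon_jY(z)$, $\epsilon_j=\pm1$, for $j=1,2$. Then $E$ is real,
and for each $j$ separately, the multiples of $Y$ are the only solutions with
multiplier $\epsilon_j$ along $\tau_j$.

\smallskip
We study the slightly more general equation
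\begin{equation}\label{eq}
\Delta u+W=2\pi\sum_j\delta_{p_j}-s,\qquad W=e^{2u}(1-\ep e^{2u}),
\end{equation}
where $\ep\ge0$ and $0\le s\le\pi$. We write
\[
d\nu=W\,dA,\quad M=\max e^{2u},\quad\delta=M^{-1/2},\quad h=\ep M,\quad
\bar u=\int_\Sigma u,\quad\mu=e^{2\bar u}.
\]
Thus $h=\max|\phi|^2$ when $s=0$. Unless stated otherwise, $h\le1/4$. Then $W$
is comparable to $e^{2u}$, $\nu(\Sigma)=2\pi N-s$ and $M\ge\pi$. Let $G$ be the
Green function of $-\Delta$ with mean zero. The function
$w=u+2\pi\sum G(\cdot,p_j)$ is smooth, and
\begin{equation}\label{grad}
w=\bar u+\int G(\cdot,y)\,d\nu(y),\qquad|\nabla w|\le C\sqrt M .
\end{equation}
In particular, a bound for $M$ gives a bound for $w$ in $C^1$.

We consider sequences of solutions along which $\ep$, $s$ and $\bp$ may vary,
with $\bp\to\bp^0$. The index is omitted, subsequences are taken freely, and
$c,C>0$ are independent of the index. Multiplicities $n_q$ refer to $\bp^0$.
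Given $q\in\Sigma$, fix a conformal coordinate $z=x_1+ix_2$ centered at $q$, in
which the metric is $e^{2\lambda}|dz|^2$. Fix a disc $B=\{|z|<r_q\}$,
$r_q\le1/2$, whose closure contains no $p_j^0\ne q$. Put
\[
n=n_q,\qquad P=\prod_{p_j^0=q}(z-p_j),\qquad V=u-\log|P|,\qquad U=u+\lambda .
\]
In the chart, $\nabla$ and $\Delta$ are Euclidean. The difference $V-w$ is
bounded in $C^2(B)$, and on $\frac12B$
\begin{equation}\label{rep}
V(z)=\bar u-\frac1{2\pi}\int_B\log|z-y|\,d\nu(y)+b(z),\qquad\|b\|_{C^2}\le C .
\end{equation}
When a center in $\frac14B$ has been specified, $B_r$ is the disc of radius $r$
about it, and $n(r)$ is the number of zeros of $P$ in $B_r$. Our basic
hypothesis is
\[
h\to0\qquad\text{and}\qquad|\nabla w(p_j)|\le C\quad\text{for all }j.
\tag{H}
\]

\begin{lemma}\label{poh}
{\rm(i)} If $\bp=\bp^0$ throughout, the second condition in {\rm(H)} holds.

{\rm(ii)} Assume {\rm(H)}. If $L\ge4$, $Lt\le r_q/4$ and $n(Lt)=n(t)$, then
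$m=\nu(B_t)$ satisfies
\[
|m^2-4\pi(1+n(t))m|\le C\big(\nu(B_{Lt}\setminus B_t)+L^{-1}+h+t\big).
\]

{\rm(iii)} Assume {\rm(H)}. For every $\eta>0$ there is $R$ such that, for large
indices and any center, $\rho\le R^{-2}$ and $\nu(B_\rho)\ge\eta$ imply
$\nu(B_{R\rho})\ge4\pi(1+n(\rho))-1$.
\end{lemma}

Proof: For $X\in C_c^\infty(\frac12B,\mathbb R^2)$ let
$J(z,y)=(X(z)-X(y))\cdot(z-y)/|z-y|^2$. This kernel is bounded by the Lipschitz
constant of $X$. With $\Psi=\frac12e^{2u}-\frac\ep4e^{4u}$ we have
$W\nabla u=\nabla\Psi$. Compute $\int X\cdot\nabla u\,d\nu$ once by parts and
once from (\ref{rep}), symmetrizing the double integral and using (\ref{rep})
also at the points $p_j$. With sums over the zeros of $P$, this gives
\begin{multline*}
\frac1{4\pi}\iint_{B\times B}J\,d\nu\,d\nu-\sum\int_BJ(\cdot,p_j)\,d\nu
-\int\Psi\operatorname{div}(e^{2\lambda}X)\,dx\\
=2\pi\sum X(p_j)\cdot\nabla V(p_j)+O(\max|X|).
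\end{multline*}
For (i), take a fixed $X$ equal to a coordinate vector near $q$. The left side
is bounded, hence so is $n\nabla V(q)$.

For (ii), let $z_0$ be the center and $X=\chi\,(z-z_0)$, where $\chi=1$ on
$B_t$, $\chi=0$ outside $B_{2t}$ and $|\nabla\chi|\le C/t$. Then $|J|\le C$,
$J=1$ on $B_t\times B_t$, and $J=O(1/L)$ if one point lies outside $B_{Lt}$.
Moreover $2\Psi=(1+O(h))W$, and the right side is $O(t)$. This proves (ii).

For (iii), take a large integer $L$ and $t=L^j\rho$, $0\le j<N+L$. At least $L$
of the annuli $B_{Lt}\setminus B_t$ contain no vortex, and one of these has
measure at most $2\pi N/L$. Apply (ii) to it and divide by $m\ge\eta$. The claim
follows if first $L$ and then $R\ge L^{N+L}$ are large.\eop

In Lemmas \ref{dec}, \ref{conc} and \ref{sign} we assume (H) and $M\to\infty$. A
\emph{peak} is a convergent sequence of points $z_*\to q$ with
$e^{2u(z_*)}\ge cM$.

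\begin{lemma}\label{dec}
Let $u^*(r)$ be the mean of $u$ on the circle of radius $r$ about a peak. Then
\[
u^*(r)\le\log\frac1\delta-2(1-h)\log\frac r\delta+C\qquad(\delta\le r\le r_q/4).
\]
In particular $\mu\le CM^{2h-1}$.
\end{lemma}

Proof: For a large constant $C_1$, the function $\tilde U=U+C_1|z-z_*|^2$
satisfies $\Delta\tilde U\ge-e^{2\tilde U}$ off the vortices. Bol's inequality
holds for $\tilde U$: apply (A) to the smooth function
$\tilde U+\frac12\sum\log(1+t^2|z-p_j|^{-2})$ and let $t\to0$. With the
Cauchy-Schwarz inequality, $A(r)=\int_{B_r}e^{2\tilde U}dx$ therefore satisfies
$2\pi rA'\ge A(4\pi-A)$. So $r^{-2}A/(4\pi-A)$ is nondecreasing while $A<4\pi$.
Its limit at $r=0$ is at least $c\delta^{-2}$, whence
\begin{equation}\label{bol}
\nu(B_r)\ge4\pi(1-h)-C(\delta^2r^{-2}+r^2).
\end{equation}
By (\ref{rep}),
\[
r\,\frac{du^*}{dr}=n(r)-\frac{\nu(B_r)}{2\pi}+O(r).
\]
Let $r_*$ be the larger of $\delta$ and the distance from $z_*$ to the nearest
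zero of $P$ ($r_*=\infty$ if $P=1$). For $\delta\le r<r_*$ the right side is at
most $-2(1-h)+C(\delta^2r^{-2}+r)$. Take $R$ from Lemma \ref{poh}(iii) with
$\eta=1$, and a large constant $C_2$. For $C_2Rr_*\le r\le1/R$ we have
$n(r/R)\ge1$, and $\nu(B_{r/R})\ge1$ by (\ref{bol}). The right side is then at
most
\[
n(r)-2-2n(r/R)+\tfrac1{2\pi}+Cr\le-2+\big(n(r)-n(r/R)\big)+Cr,
\]
and $\int(n(r)-n(r/R))\,dr/r\le N\log R$. The remaining values of $r$ have
bounded measure for $dr/r$, and there the right side is bounded. We integrate,
starting from $u^*(\delta)\le\log(1/\delta)$. Finally
$u^*(r_q/4)=\bar u+O(1)$ by (\ref{rep}).\eop

\begin{lemma}\label{conc}
There is a finite nonempty set $S$ such that
$\nu\rightharpoonup\sum_{q\in S}4\pi(1+n_q)\delta_q$. On compact subsets of
$\Sigma\setminus S$, $w-\bar u$ converges in $C^1$ and $e^{2u}\le C\mu$.
Moreover $N=2\sum_S(1+n_q)$ and $s\to0$.
\end{lemma}

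Proof: Let $S$ be the set of points to which the weak limit of $\nu$ gives mass
at least $\pi$. Any other point is the center of a small disc $B$ with
$\nu(B)\le\pi$. As in [BM], (\ref{rep}) and Jensen's inequality give
\[
e^{2(w-\bar u)}\le\frac C{\nu(B)}\int_B|z-y|^{-1}d\nu(y)\qquad\text{on }
\tfrac12B,
\]
and the right side is bounded in $L^{3/2}$. Since $\mu\to0$ by Lemma \ref{dec},
$W\to0$ in $L^{3/2}_{loc}(\Sigma\setminus S)$. By (\ref{grad}), $w-\bar u$ is
locally bounded off $S$. Hence $W\le C\mu$ there, and $w-\bar u$ converges in
$C^1_{loc}$. To find the mass at $q\in S$, pass to the limit in Lemma
\ref{poh}(ii) with center $q$, and then let $t\to0$ and $L\to\infty$. Thus
$2\pi N-s\to4\pi\sum_S(1+n_q)$, and $0\le s\le\pi$ gives the last assertion.\eop

We now derive the flux formula. Let $Q$ be a rectangle in the chart, with sides
parallel to the axes. Define the $1$-forms
\[
\theta=\theta_1+i\theta_2=Pe^{V+\lambda}dz,\qquad\omega=*d(V+\lambda),\qquad
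\Omega=(-\theta_2,\theta_1,\omega),
\]
where $*df=\partial_1f\,dx_2-\partial_2f\,dx_1$. Then
$\D=d+\Omega\times$ is a metric connection on $Q\times\mathbb R^3$, and
$\D e_3=(\theta_1,\theta_2,0)$ has length $e^U|dz|$. Since $P$ is holomorphic,
$d\theta=-i\omega\wedge\theta$. Consequently
\[
[\D_1,\D_2]=\kappa\,e_3\times,\qquad
\kappa=\Delta(V+\lambda)+e^{2U}=(\ep e^{4u}-K-s)e^{2\lambda}.
\]
Let $a=(a_1,a_2,a_3)$ be the unit section that equals $e_3$ at the lower left
corner and is parallel along the left side and along all horizontal lines. Put
\[
\zeta=a_1+ia_2,\qquad\ell_0=\int_Q|\kappa||\zeta|\,dx,\qquad
\ell=\ell_0+\int_{\partial Q}e^U|dz| .
\]
We have $\D_1a=0$ and $\D_1\D_2a=\kappa e_3\times a$. Hence $|\D_2a|$ is at most
the integral of $|\kappa||\zeta|$ over the horizontal line through the point.
For every segment $I\subset Q$, and on the boundary, it follows that
\begin{equation}\label{seg}
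\int_I|\D a|\le\ell_0,\qquad\int_{\partial Q}|\D a|\le\ell_0,\qquad
\max_{\partial Q}|a-e_3|\le\ell,
\end{equation}
where the derivatives are tangential. The first two components of $\D a$ combine
to
\begin{equation}\label{comp}
(\D a)_1+i(\D a)_2=d\zeta+i\omega\zeta+a_3\theta .
\end{equation}

\begin{lemma}\label{flux}
If $\ell\le1$, there is an integer $d_Q$ such that
\begin{multline}\label{fl}
\nu(Q)+\ep\int_Qa_3e^{4u}dA+\int_Q(K+s)(1-a_3)\,dA-4\pi d_Q\\
=\int_{\partial Q}\frac{\im(\zeta\bar\theta)-e_3\cdot(a\times\D a)}{1+a_3}.
\end{multline}
The right side has modulus at most $\ell^2$.
\end{lemma}

Proof: Let vol be the area form of $S^2$. Expanding $\D_ja$ and using the
curvature formula, we find
\[
0=a\cdot(\D_1a\times\D_2a)\,dx=a^*{\rm vol}-d(a\cdot\Omega)+\kappa a_3\,dx .
\]
The form $\beta=(a_1da_2-a_2da_1)/(1+a_3)$ is a primitive of vol away from the
south pole, and $a_3\ge1/2$ on $\partial Q$. Hence
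$\int_Qa^*{\rm vol}=\int_{\partial Q}\beta-4\pi d_Q$ for an integer $d_Q$. Also
$\int_{\partial Q}\omega=\int_Q(\kappa-e^{2U})dx$. Therefore
\[
\int_Q(e^{2U}-\kappa+\kappa a_3)\,dx-4\pi d_Q
=\int_{\partial Q}(a\cdot\Omega-\omega-\beta).
\]
This is (\ref{fl}), because
\[
a\cdot\Omega=a_3\omega+\im(\zeta\bar\theta),\qquad
(1+a_3)\beta=e_3\cdot(a\times\D a)-\omega+a_3\,a\cdot\Omega .
\]
The integrand in (\ref{fl}) is at most $|\zeta|(|\theta|+|\D a|)$ in modulus, so
(\ref{seg}) gives the bound.\eop

About the points $q\in S$ we fix disjoint closed squares
$Q=Q_q\subset\frac1{10}B$ with $\int_Q|K|\,dA\le1/8$. Since
$|\zeta|^2\le2(1-a_3)$, Lemma \ref{conc} and the Cauchy-Schwarz inequality give
\begin{equation}\label{ell}
\ell^2\le\frac12\int_Q|K|(1-a_3)\,dA+C(\mu+h^2+s^2).
\end{equation}

\begin{lemma}\label{sign}
We have $\int_Q(1-a_3)\,dA\le C\mu^{1/(4N)}$, $\ell\to0$, and
\[
\sum_{q\in S}\int_{Q_q}a_3e^{4u}dA\le-cM .
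\]
\end{lemma}

Proof: Put $g(t)=-\frac1{2\pi}\int_B\log|t-\im y|\,d\nu(y)\ge0$. By (\ref{rep}),
$e^U\le C\sqrt\mu\,e^{g(x_2)}$. Follow the left side of $Q$ and then a
horizontal line. As $a$ is parallel along this path,
$|a-e_3|\le C\sqrt\mu\,e^{g(x_2)}$. Since $\nu(B)\le2\pi N$, Jensen's inequality
bounds $\int e^{g/(2N)}dt$. The first claim now follows from
$1-a_3\le C|a-e_3|^{1/(2N)}$, and the second from (\ref{ell}).

For the third claim, consider a peak $z_*$. Its limit lies in $S$. We use the
variable $\xi=(z-z_*)/\delta$.

\emph{The limit is a polynomial.} Let $\hat P$ be a polynomial whose zeros are
the finite limits of the rescaled vortices, and let $\hat n$ be its degree. By
(\ref{grad}), the bounds $e^{2u}\le M$, $e^{2u(z_*)}\ge cM$, and elliptic
estimates, $\Omega$ converges locally uniformly on $\C$. After normalizing
$\hat P$, the limit is built from $\hat Pe^{\hat V}d\xi$ and $*d\hat V$, where
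\[
\Delta\hat V+|\hat P|^2e^{2\hat V}=0,\qquad\int_\C|\hat P|^2e^{2\hat V}<\infty .
\]
The limit connection is flat. In a parallel trivialization, $e_3$ becomes a
weakly conformal map $\mathcal N:\C\to S^2$. In a stereographic coordinate it is
a meromorphic function $f$ with $2|f'|/(1+|f|^2)=|\hat P|e^{\hat V}$. Its area
is finite, so $f$ is rational, of area $4\pi\deg f$. Apply Lemma \ref{poh}(iii)
with $\rho$ a large multiple of $\delta$, using (\ref{bol}). This gives
$\deg f\ge\hat n+1$. By the Riemann-Hurwitz formula, the local degree of $f$ at
$\infty$ is $2\deg f-1-\hat n\ge\deg f$. So if $\mathcal N(\infty)$ is chosen as
the north pole, $f$ is a polynomial.

\emph{The limit of $a$.} By (\ref{seg}) and $\ell\to0$, $a$ converges locally
uniformly to a parallel section, that is, to a constant $\hat a\in S^2$ in the
trivialization. We show that $\hat a=\mathcal N(\infty)$. For
$z=z_*+re^{i\vartheta}$ we have
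\[
|z-y|\ge\max(r,|y-z_*|)\,|\sin(\vartheta-\arg(y-z_*))| .
\]
Thus (\ref{rep}) yields
\[
u(z)-u^*(r)\le C-\frac1{2\pi}\int_B\log|\sin(\vartheta-\arg(y-z_*))|\,d\nu(y).
\]
The right side is independent of $r$ and has bounded mean in $\vartheta$. So for
each index there is a ray on which $u\le u^*+C$. By Lemma \ref{dec},
$e^U\le C\delta^{1/2}r^{-3/2}$ on this ray for $r\ge\delta$. Follow the ray
inwards from $\partial Q$ and use (\ref{seg}). At $r=R\delta$ we obtain
$|a-e_3|\le2\ell+CR^{-1/2}$. Passing to the limit and letting $R\to\infty$ gives
$\hat a=\mathcal N(\infty)$. Hence $a_3\to(|f|^2-1)/(|f|^2+1)$.

\emph{The sign.} The contribution of $B_{R\delta}$ to $M^{-1}\int a_3e^{4u}dA$
therefore tends, as first the index and then $R$ tend to infinity, to a positive
multiple of
\[
I=\int_\C\frac{|f'|^4(|f|^2-1)}{(1+|f|^2)^5}\,dx
=2\pi\int_0^\infty H(t)\,\frac{t^3(t^2-1)}{(1+t^2)^5}\,dt .
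\]
Here we have changed variables by $v=f(\xi)$, and $H(t)$ is the mean on $|v|=t$
of $\sum_{f(\xi)=v}|f'(\xi)/f(\xi)|^2$. This sum is subharmonic on
$\C\setminus\{0\}$, and it tends to $0$ at infinity because $f$ is a polynomial.
So $H$ is positive, convex in $\log t$ and tends to $0$; hence it is strictly
decreasing. Substituting $1/t$ for $t$ on $(0,1)$, we get
\[
I=2\pi\int_1^\infty\big(H(t)-H(1/t)\big)\frac{t^3(t^2-1)}{(1+t^2)^5}\,dt<0 .
\]

Finally, starting with a maximum point of $u$, we select peaks whose mutual
distances divided by $\delta$ tend to infinity, for as long as this is possible
along a subsequence. The process stops by (\ref{bol}). Outside the discs of
radius $R\delta$ about the selected peaks, $\limsup M^{-1}\sup e^{2u}$ tends to
$0$ as $R\to\infty$. Since $\int e^{2u}\le C$, this region contributes nothing
to the limit of $M^{-1}\sum\int_Qa_3e^{4u}dA$.\eop

\begin{proposition}\label{main}
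Assume {\rm(H)} and $M\to\infty$. Then $N$ is even, $s\to0$, $K$ is not
everywhere negative, and $h^{4N}M\le C$ along a subsequence. If $K\le0$, then
$h\le C\mu$ and $\mu M\le C$ along a subsequence.
\end{proposition}

Proof: The first two assertions are in Lemma \ref{conc}. By Lemmas
\ref{conc}--\ref{sign}, $d_{Q_q}=1+n_q$ for large indices. Thus
$\sum4\pi d_Q=2\pi N$, while $\sum\nu(Q)\le2\pi N-s$. Add the identities
(\ref{fl}) and use Lemma \ref{sign} and (\ref{ell}). The terms
$s\int_Q(1-a_3)$, $h^2$ and $s^2$ can be absorbed, and we obtain
\begin{equation}\label{key}
c(h+s)\le C\mu+\sum_{q\in S}\int_{Q_q}\big(K+\tfrac12|K|\big)(1-a_3)\,dA .
\end{equation}
Hence $h\le C\mu^{1/(4N)}$, and $h\le C\mu$ if $K\le0$. Since
$\mu\le CM^{-1/2}$ by Lemma \ref{dec}, we get $h\log M\to0$. Lemma \ref{dec} now
gives $\mu M\le C$, and the stated bounds follow.

Suppose that $K<0$. By (\ref{key}), $\zeta/\sqrt\mu$ has a weak limit
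$\zeta_\infty\in L^2(Q)$. Away from $q$, $V+\lambda-\bar u$ converges in $C^1$
to a function $V_\infty$, and $V_\infty+2(1+n)\log|z|$ is smooth. Put
$\psi=z^ne^{V_\infty}$. From $\D_1a=0$ and (\ref{comp}),
\[
\partial_1\zeta_\infty-i(\partial_2V_\infty)\zeta_\infty=-\psi
\qquad\text{in }Q\setminus\{0\}.
\]
Here $|\psi|$ is comparable to $|z|^{-n-2}$, $|\nabla\psi|\le C|\psi|/|z|$ and
$|\nabla V_\infty|\le C/|z|$. Test the equation with $\bar\psi$ times a cutoff
supported in $t<|z|<4t$. This shows that the $L^2$ norm of $\zeta_\infty$ on
that annulus is at least $ct^{-n}\ge c$ for all small $t$, which contradicts
$\zeta_\infty\in L^2(Q)$.\eop

Proof of Theorem \ref{T2}: Fix $\bp$. There are $h_0\in(0,1/4]$ and $C$ such
that every solution of (\ref{eq}) with $h\le h_0$ satisfies
\begin{equation}\label{apr}
h^{2/\gamma-1}M\le C,\qquad\text{and}\qquad M\le C\ \text{ if }s=\pi .
\end{equation}
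(For $\gamma=2$ the first bound means $M\le C$.) Otherwise there would be a
sequence with $h\to0$ along which the quantity in question, and hence $M$, tends
to infinity. This contradicts Lemma \ref{poh}(i) and Proposition \ref{main}. As
$h=\ep M$, (\ref{apr}) gives $h\le C\ep^{\gamma/2}$, which proves (i).

For (ii), regard $u$ and $W$ as functions of $w\in C^0(\Sigma)$. Solutions of
(\ref{eq}) are the zeros of
\[
\Phi_{\ep,s}(w)=w-\bar w-\int G(\cdot,y)W(y)\,dA+\Big(\int W\,dA-2\pi N+s\Big),
\]
a compact perturbation of the identity. Fix a small $\ep$ and let
\[
\mathcal O=\{w:\ \max e^{2u}<h_0/\ep,\ \|w\|_\infty<C_\ep\}.
\]
By (\ref{grad}) we can choose $C_\ep$ so that zeros in $\overline{\mathcal O}$
never attain the second bound. Deform $s$ from $0$ to $\pi$, and then deform the
first parameter from $\ep$ to $0$, keeping $\mathcal O$ fixed. By (\ref{apr}) no
zero meets $\partial\mathcal O$, and $\mathcal O$ contains all zeros of
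$\Phi_{0,\pi}$.

In the Green term of $\Phi_{0,\pi}$ we may deform $W$ linearly to
$(2\pi N-\pi)W/\int W$ without changing the zeros. The mean-free part of the
equation is then the equation in (B), with $\varrho=4\pi N-2\pi$ and with
$2(w-\bar w)$ as the regular part of $v$. The remaining scalar equation is
strictly increasing in $\bar w$. Hence $\deg(\Phi_{\ep,0},\mathcal O,0)$ is the
coefficient $d_*$ of $x^m$ in (B), where $m=\lfloor(N-1)/2\rfloor$.

If $\chi(\Sigma)\le0$, clearly $d_*>0$. If $\chi(\Sigma)=2$, then $d_*$ is the
multiplicity of the $SU(2)$-module of highest weight $N-2m\in\{1,2\}$ in the
tensor product of the modules of highest weights $n_q$. By the Clebsch-Gordan
rule it is positive exactly when $2\max n_q\le N+(N-2m)$. By parity, this is the
condition in (ii).

For (iii) we use the Kazdan-Warner argument [KW] on the unit sphere. Let $t$ be
the height function, and let $n_\pm\ge0$ be the multiplicities at $t=\pm1$. The
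smooth function $v=u-\frac{n_+}2\log(1-t)-\frac{n_-}2\log(1+t)$ satisfies
\[
\Delta v=\tfrac N2-W,\qquad
\nabla v\cdot\nabla t=\nabla u\cdot\nabla t+\tfrac12(n_+-n_-+Nt).
\]
As $\nabla t$ is conformal, $\int\Delta v\,\nabla v\cdot\nabla t=0$. Also
$\int\nabla v\cdot\nabla t=\int tW$ and
$\int W\nabla u\cdot\nabla t=2\int t\Psi$. Together these give
$(n_+-n_-)\int W=-4\int t\Psi$. If $h\le1/2$, then $0\le4\Psi\le3W$, so
$|n_+-n_-|<3$. This means $2\max n_q\le N+2$.\eop

From now on $\Sigma$ is a flat torus, $\lambda=0$ and $s=0$. To let the vortices
move, we need a quantity that controls (H) and that cannot grow gradually. Fix
$\bp^0$ and the discs $B$ about its points. We take $\bp$ so close to $\bp^0$
that the zeros of each $P$ lie in $\frac18B$. For each of these discs,
\[
\alpha^0(z)=\frac1{4\pi}\int_B\frac{P(y)-P(z)}{y-z}\,\frac{W(y)}{P(y)}\,dA(y)
\]
is a polynomial of degree less than $n$. Let $\Gamma$ be the largest modulus of
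a coefficient of these polynomials. Since $W$ contains the factor $|P|^2$,
$\Gamma$ is a continuous function of $\bp$ and $w\in C^0(\Sigma)$.

\begin{lemma}\label{gap}
There is $\Gamma_0$, depending only on $\Sigma$ and $\bp^0$, with the following
property. Consider a sequence of solutions with $\bp\to\bp^0$ and $h\to0$. If
$\bp=\bp^0$ throughout, or if $\Gamma$ is bounded, then {\rm(H)} holds and
$\limsup\Gamma\le\Gamma_0$.
\end{lemma}

Proof: The function $b$ in (\ref{rep}) is now harmonic. So
$\alpha=b_z+\alpha^0$ is holomorphic, and
\[
V_z=b_z-\frac1{4\pi}\int_B\frac{d\nu(y)}{z-y}=\alpha+P\varpi,\qquad
\varpi=\frac1{4\pi}\int_B\frac{d\nu(y)}{(y-z)P(y)},
\]
where $\varpi$ is smooth. Thus $V_z(p_j)=\alpha(p_j)$, and (H) holds if $\Gamma$
is bounded. In the other case it holds by Lemma \ref{poh}(i).

\emph{Step 1: $h\max e^w\to0$.} This is clear if $M$ is bounded, so let
$M\to\infty$. Take as center a maximum point $z_*$ of $w$, in the chart about
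its limit. Put $\Pi(r)=r\prod\max(r,|z_*-p_j|)$, the product being over the
zeros of $P$. Define $\rho\to0$ by $\Pi(\rho)e^{V(z_*)}=1$. Then
$e^u\le C/\rho$ on $B_{2\rho}$, so $|\nabla V|\le C/\rho$ on $B_\rho$ by
(\ref{rep}). The mean of $\log|P|$ on $\partial B_r$ is $\log(\Pi(r)/r)$, so
Jensen's inequality gives $\nu(B_\rho)\ge c$. By Lemma \ref{poh}(iii),
$\nu(B_{Rr})\ge\frac{10\pi}3(1+n(r))$ for $\rho\le r\le R^{-2}$. Since
$r\Pi'/\Pi=1+n(r)$, (\ref{rep}) yields
\[
V(z_*)-\bar u\ge\int_{R\rho}^{1/R}\frac{\nu(B_r)}{2\pi r}\,dr-C
\ge-\frac53\log\Pi(\rho)-C=\frac53V(z_*)-C .
\]
Hence $\max e^w\le C\mu^{-3/4}$. As $h\le C\mu$ by Proposition \ref{main}, the
claim follows.

\emph{Step 2: a relation for $\alpha$.} Return to a disc about a point of
$\bp^0$, and set
\[
\mathcal R=P(V_{zz}-V_z^2)-P'V_z,\qquad
\mathcal S=\frac{\alpha'-\alpha^2}P-\frac{P'\alpha}{P^2}.
\]
Substituting $V_z=\alpha+P\varpi$ gives $\mathcal R/P^2=\mathcal S+\Theta$ with
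the smooth function $\Theta=\varpi_z-2\alpha\varpi-P\varpi^2$. From
$4V_{z\bar z}=\ep e^{4u}-e^{2u}$ we find
\begin{equation}\label{dbar}
\bar\partial\mathcal R=P(\partial-2u_z)V_{z\bar z}=\frac\ep8P\,\partial e^{4u},
\end{equation}
and so $\bar\partial\Theta=\frac\ep8P^{-1}\partial e^{4u}$. Fix a cutoff $\chi$
equal to $1$ on $\frac14B$ and supported in $\frac12B$. For $1\le l\le n$, with
residues taken at the zeros of $P$,
\begin{equation}\label{res}
-\pi\sum\operatorname{Res}(z^l\mathcal S)
=\int z^l\frac{\mathcal R}{P^2}\,\bar\partial\chi\,dx
-\frac\ep8\int e^{4u}\,\partial\Big(\frac{\chi z^l}P\Big)dx .
\end{equation}

The first integral is bounded by a constant $C_0$ that depends only on $\Sigma$
and $\bp^0$. For the terms linear in $V$ this holds because $\nabla V$ is
bounded in $L^1$. For $V_z^2$ we use the symmetrization familiar from [D]. If
$\psi$ is a test function and $\tilde\psi(y)=\int\psi(z)(z-y)^{-1}dx$, then
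\[
\int\psi(z)\Big(\int_B\frac{d\nu(y)}{z-y}\Big)^2dx
=\iint\frac{\tilde\psi(y)-\tilde\psi(y')}{y-y'}\,d\nu(y)\,d\nu(y'),
\]
and $\tilde\psi$ is Lipschitz.

The second term in (\ref{res}) is at most
$C\ep\int e^{2u}e^V(e^u+|P'|e^V)\,dx$. By (\ref{grad}), $V$ has bounded
oscillation on discs of radius $c\delta$. Cauchy's estimate on these discs and
$|P|e^V\le\sqrt M$ give $|P'|e^V\le CM$. So this term is $O(h\max e^w)$, and it
tends to $0$ by Step 1.

\emph{Step 3.} If $P=z^n$ and $\alpha=\sum\alpha_jz^j$, the residue of
$z^{n-j}\mathcal S$ is
\[
(j-n)\alpha_j-\sum_{j'+j''=j-1}\alpha_{j'}\alpha_{j''}\qquad(0\le j<n).
\]
A bound $C_0+1$ for these numbers bounds $\alpha_0,\dots,\alpha_{n-1}$
successively, in terms of $C_0$ and $n$ alone. If $\bp=\bp^0$, this applies
directly. If $\Gamma$ is bounded, we apply it to a locally uniform limit of
$\alpha$; the sum of residues is a contour integral and passes to the limit.
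Since the bound for $b$ depends only on $\Sigma$ and $\bp^0$, the lemma
follows.\eop

Proof of Theorem \ref{T1}(i): Fix $\bp^0$. By Lemma \ref{gap} and Proposition
\ref{main}, arguing by contradiction as for (\ref{apr}), we find a ball
$\mathcal U$ about $\bp^0$ and constants $h_1\le h_0$ and $C$ with the following
property. Suppose a solution has $\bp\in\mathcal U$ and $h\le h_1$, and that
$\bp=\bp^0$ or $\Gamma\le\Gamma_0+2$. Then $\Gamma<\Gamma_0+1$, and
\begin{equation}\label{fin}
h^2\le C\ep\quad(N\text{ even}),\qquad h\le C\ep\quad(N\text{ odd}).
\end{equation}
Thus for small $\ep$ and all $\bp\in\mathcal U$, $\Phi_{\ep,0}$ has no zero on
the boundary of
\[
\{w:\ h<h_1,\ \Gamma<\Gamma_0+2,\ \|w\|_\infty<C_\ep\}.
\]
For $\bp=\bp^0$ this set contains all zeros in $\mathcal O$, by (\ref{apr}) and
the property just stated. So the degree on it is $d_*>0$. By homotopy invariance
the same is true for every $\bp\in\mathcal U$, and the resulting solution
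satisfies (\ref{fin}). Finitely many balls $\mathcal U$ cover $\Sigma^N$.\eop

Proof of Theorem \ref{T1}(ii): Let $N=2m$ and $p_1=\dots=p_N=0$. Suppose there
are solutions with $h/k\to0$. By (\ref{triv}), $k\to0$, so $h\to0$ and
$hM=2(h/k)^2\to0$. If $M$ were bounded, the limit of $2u+\log2$ would contradict
(C). So $M\to\infty$. By Lemma \ref{conc}, $0\notin S$ and $S$ has $m$ points.

We first show that $h=o(\mu)$. Let $z_*\in Q_q$ be a maximum point of $u$. By
Lemma \ref{flux}, (\ref{ell}) and Proposition \ref{main},
$\nu(Q_q)\le4\pi+C/M$. Since $W\le M$, (\ref{rep}) gives
\[
\log\frac1\delta-\bar u\le\frac{\nu(Q_q)}{2\pi}\log\frac1\delta+C
\le2\log\frac1\delta+C .
\]
Hence $\mu M\ge c$, and $h/\mu\to0$.

Off $S\cup\{0\}$, $u-\bar u$ converges to the harmonic function
$u_\infty=4\pi\sum_SG(\cdot,q)-2\pi NG(\cdot,0)$. The elliptic function
$\partial u_\infty$ has simple poles, with residues $-1$ on $S$ and $m$ at $0$.
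So there is a meromorphic function $Y$ on $\C$ with $|Y|^2=e^{-u_\infty}$. It
satisfies $Y''=-TY$, where $T=\partial^2u_\infty-(\partial u_\infty)^2$. For
$q\in S$, a cutoff $\chi$ about $q$ and $l\ge0$, (\ref{dbar}) with $P=1$ shows
that
\[
\int(z-q)^l(u_{zz}-u_z^2)\,\bar\partial\chi\,dx=O(h).
\]
Thus $T$ has no pole on $S$, and $-T=m(m+1)\wp+E$ for a constant $E$.

The function $Y(-z)$ solves the same equation. If it were independent of $Y$,
with Wronskian $c_0\ne0$, then
\[
\log\frac{2|c_0|}{|Y(z)|^2+|Y(-z)|^2}
\]
would be a doubly periodic solution of (\ref{cs}) with $\ep=0$, contrary to (C).
So $Y$ is even or odd, and its multipliers along $\tau_1,\tau_2$ are $\pm1$. By
(D), we may multiply $Y$ by a constant of modulus one so that
$\overline{Y(\bar z)}=Y(z)$. Since $Y''$ vanishes at the zeros of $Y$, the form
$Y^{-2}dz$ has no residues. Let $f$ be a primitive, with
$f(z+\tau_j)=f(z)+\gamma_j$. By symmetry, $\gamma_1$ is real and $\gamma_2$ is
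imaginary. As $Yf$ is a second solution, (D) shows that neither of them is zero.
Hence
\begin{equation}\label{per}
\im(\bar\gamma_1\gamma_2)\ne0 .
\end{equation}

Now apply Lemma \ref{flux} to a period rectangle $Q$ that contains $0$ and whose
boundary avoids $S$, with $P=z^N$. Here $\nu(Q)=2\pi N$, $\ell_0=O(h)$ and
$\ell=O(\sqrt\mu)$. So $d_Q=m$ for large indices, and (\ref{fl}) and (\ref{seg})
give
\begin{equation}\label{last}
\int_{\partial Q}\im(\zeta\bar\theta)=o(\mu).
\end{equation}
On $\partial Q$ put $\sigma=|z^NY^2|/(z^NY^2)$. Since
$V-\bar u\to-\log|z^NY^2|$ in $C^1$ near $\partial Q$, we have
\[
i\omega\to d\sigma/\sigma,\qquad\sigma\theta/\sqrt\mu\to Y^{-2}dz=df .
\]
Normalize $f$ to vanish at the lower left corner. By (\ref{comp}), (\ref{seg})
and $\ell_0=o(\sqrt\mu)$, $\sigma\zeta/\sqrt\mu\to-f$ uniformly on $\partial Q$.
Therefore
\[
\frac1\mu\int_{\partial Q}\im(\zeta\bar\theta)\to
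\im\int_{\partial Q}\bar f\,df=2\im(\bar\gamma_1\gamma_2).
\]
Together with (\ref{last}), this contradicts (\ref{per}).\eop

\begin{center}
{\large\bf REFERENCES}
\end{center}
\footnotesize
\begin{description}
\item[{[B]}] Bandle, C., Isoperimetric inequalities and applications, Pitman,
Boston, 1980.
\item[{[BM]}] Brezis, H. and Merle, F., Uniform estimates and blow-up behavior
for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Diff.
Equat. 16 (1991), 1223--1253.
\item[{[CY]}] Caffarelli, L. and Yang, Y., Vortex condensation in the
Chern-Simons Higgs model: an existence theorem, Comm. Math. Phys. 168 (1995),
321--336.
\item[{[ChLW]}] Chai, C.-L., Lin, C.-S. and Wang, C.-L., Mean field equations,
hyperelliptic curves and modular forms: I, Camb. J. Math. 3 (2015), 127--274.
\item[{[CL1]}] Chen, C.-C. and Lin, C.-S., Mean field equation of Liouville type
with singular data: topological degree, Comm. Pure Appl. Math. 68 (2015),
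887--947.
\item[{[CLW]}] Chen, C.-C., Lin, C.-S. and Wang, G., Concentration phenomena of
two-vortex solutions in a Chern-Simons model, Ann. Sc. Norm. Super. Pisa (5) 3
(2004), 367--397.
\item[{[CL2]}] Chen, Z. and Lin, C.-S., Sharp nonexistence results for curvature
equations with four singular sources on rectangular tori, Amer. J. Math. 142
(2020); arXiv:1709.04287.
\item[{[C1]}] Choe, K., Asymptotic behavior of condensate solutions in the
Chern-Simons-Higgs theory, J. Math. Phys. 48 (2007), 103501.
\item[{[C2]}] Choe, K., Multiple existence results for the self-dual
Chern-Simons-Higgs vortex equation, Comm. Partial Diff. Equat. 34 (2009),
1465--1507.
\item[{[CK]}] Choe, K. and Kim, N., Blow-up solutions of the self-dual
Chern-Simons-Higgs vortex equation, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire 25 (2008), 313--338.
\item[{[D]}] Delort, J.-M., Existence de nappes de tourbillon en dimension deux,
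J. Amer. Math. Soc. 4 (1991), 553--586.
\item[{[DEFM]}] del Pino, M., Esposito, P., Figueroa, P. and Musso, M.,
Nontopological condensates for the self-dual Chern-Simons-Higgs model, Comm.
Pure Appl. Math. 68 (2015), 1191--1283.
\item[{[DJLPW]}] Ding, W., Jost, J., Li, J., Peng, X. and Wang, G., Self duality
equations for Ginzburg-Landau and Seiberg-Witten type functionals with 6th order
potentials, Comm. Math. Phys. 217 (2001), 383--407.
\item[{[DJLW]}] Ding, W., Jost, J., Li, J. and Wang, G., An analysis of the
two-vortex case in the Chern-Simons Higgs model, Calc. Var. 7 (1998), 87--97.
\item[{[HKP]}] Hong, J., Kim, Y. and Pac, P. Y., Multivortex solutions of the
Abelian Chern-Simons-Higgs theory, Phys. Rev. Lett. 64 (1990), 2230--2233.
\item[{[I]}] Ince, E. L., Further investigations into the periodic Lam\'e
functions, Proc. Roy. Soc. Edinburgh 60 (1940), 83--99.
\item[{[JW]}] Jackiw, R. and Weinberg, E., Self-dual Chern-Simons vortices,
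Phys. Rev. Lett. 64 (1990), 2234--2237.
\item[{[KW]}] Kazdan, J. and Warner, F., Curvature functions for compact
2-manifolds, Ann. of Math. 99 (1974), 14--47.
\item[{[LZ]}] Lee, Y. and Zhang, L., Non-simple blow-up for the
Chern-Simons-Higgs equation on Riemannian surfaces, arXiv:2609.20042 (2026).
\item[{[LY1]}] Lin, C.-S. and Yan, S., Bubbling solutions for relativistic
Abelian Chern-Simons model on a torus, Comm. Math. Phys. 297 (2010), 733--758.
\item[{[LY2]}] Lin, C.-S. and Yan, S., On the mean field type bubbling solutions
for Chern-Simons-Higgs equation, Adv. Math. 338 (2018), 1141--1188.
\item[{[NT]}] Nolasco, M. and Tarantello, G., Double vortex condensates in the
Chern-Simons-Higgs theory, Calc. Var. 9 (1999), 31--94.
\item[{[Sh]}] Shafrir, I., A sup+inf inequality for the equation
$-\Delta u=Ve^u$, C. R. Acad. Sci. Paris 315 (1992), 159--164.
\item[{[Su]}] Suzuki, T., Global analysis for a two-dimensional elliptic
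eigenvalue problem with the exponential nonlinearity, Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire 9 (1992), 367--397.
\item[{[T]}] Tarantello, G., Multiple condensate solutions for the
Chern-Simons-Higgs theory, J. Math. Phys. 37 (1996), 3769--3796.
\end{description}

\end{document}
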